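# The Whittle approximation is statistically exact for long-memory and weakly cointegrated time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a multivariate Gaussian long-memory series is asymptotically equivalent, in Le Cam's sense, to Whittle's model of independent Fourier ordinates. The memory parameters, phases, cointegration rank, cointegrating vectors and short-run spectrum are all unknown, and nonstationary series are covered. Equivalence holds when the spread of the memory parameters is below 1/2 and fails when it may exceed 1/2. The smoothness condition is also sharp. As an application we obtain the optimal rates and exact minimax constants for the memory, phase and cointegration parameters in the model of Robinson (2008).

## 1. Introduction and results

Frequency-domain inference treats the Fourier ordinates of a series as independent complex Gaussian vectors whose covariance is the spectral density. Under long memory this is false even asymptotically: the lowest ordinates remain biased and correlated (Künsch 1986; Hurvich and Beltrão 1993). The theory has therefore been built one procedure at a time, as in Robinson's (2008) local Whittle estimator of memory, phase and cointegration. Two basic questions remain. Does Whittle's model carry the same information as the data? How well can any procedure do?

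### Best previous results

* Golubev, Nussbaum and Zhou (2010) proved Le Cam equivalence with independent Gaussian ordinates, nonconstructively. They treat a **scalar short-memory** series, with spectral density bounded away from zero in a Sobolev ball of order above 1/2.
* Butucea, Meister and Rohde (2024) treat locally stationary series. They require covariance eigenvalues bounded away from zero and infinity, which excludes long memory. Schmidt-Hieber (2014) allows fractional noise, but there the unknown is the mean.
* Likelihood theory under long memory is available for **parametric** models (Dahlhaus 1989; Cohen et al. 2013; Chong and Mies 2025).
* For the local semiparametric model, Giraitis, Robinson and Samarov (1997) found the optimal **rate** for a scalar memory parameter. Multivariate work gives limit laws of particular estimators (Robinson 2008; Hualde and Robinson 2010; Shimotsu 2012; Baek, Kechagias and Pipiras 2020).

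I know of no earlier nonparametric equivalence theorem with unknown memory, even for a scalar series. Nor do I know of a semiparametric minimax bound for the phase or cointegration parameter.

### The two experiments

Let $X_t\in\mathbb R^q$ be centred, stationary and Gaussian, with $EX_sX_t^\top=\int_{\mathbb T}e^{i(s-t)\lambda}f(\lambda)$. Here $\int_{\mathbb T}$ denotes integration against $d\lambda/2\pi$, and $f(-\lambda)=\overline{f(\lambda)}$. Put $\lambda_j=2\pi j/n$.

* In the experiment $\mathcal E_n$ we observe $X_1,\dots,X_n$.
* In Whittle's experiment $\mathcal W_n$ we observe independent centred circular complex Gaussian vectors $W_j$, $0<j<n/2$, with $EW_jW_j^*=f(\lambda_j)$.

The Le Cam distance $\Delta$ is the smallest uniform total variation error with which each experiment can be simulated from the other by a Markov kernel not depending on $f$. If $\Delta\to0$, all decision problems with uniformly bounded loss have asymptotically the same attainable risks in both.

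Write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Frobenius norms. Let $d_-(D)$ and $d_+(D)$ be the smallest and largest real parts of the eigenvalues of $D$. Fix $M\ge2$, $\alpha\in(0,1]$, $p\in[1,2]$ and $\nu\ge0$. The class $\mathcal F$ consists of all
$$f(\lambda)=\lambda^{-D}G(\lambda)\lambda^{-D^\top},\qquad 0<\lambda\le\pi,$$
with $D$ real and $G$ Hermitian, such that:

1. $\|D\|\le M$, $\ d_+\le \frac12-\frac1M$, and $d_+-d_-\le\nu$.
2. $M^{-1}I\le G\le MI$, $\ \|G(\lambda)-G(0)\|\le M\lambda^\alpha$, and $\|G(\lambda)-G(\mu)\|\le M|\log(\lambda/\mu)|^\alpha$.
3. The $p$-variation $\sup(\sum_i\|G(t_{i+1})-G(t_i)\|^p)^{1/p}$ on each interval $[u/2,u]\subset(0,\pi]$ is at most $M$.

The eigenvalues of $D$ are the memory parameters, its left eigenvectors give the cointegrating relations, and $G(0)$ carries the phases. Ties, Jordan blocks and complex eigenvalues are allowed.

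Robinson's Assumption B1 implies conditions 2 and 3 near zero, with $p=1$. The case $q=1$, $D=0$ already contains the Sobolev classes of Golubev, Nussbaum and Zhou, by the variation embedding of Friz and Victoir (2006).

**Theorem 1.** *If $\nu<1/2$ and $p<2$, there are $C,c>0$ such that, over $\mathcal F$,*
$$\Delta(\mathcal E_n,\mathcal W_n)\le Cn^{-c}.$$

The kernels are constructed explicitly; they involve more than the Fourier transform. Invertibility ($d_->-1/2$) is not assumed. The theorem therefore applies to nonstationary series with fixed initial values, through their $k$th differences. Their memory parameters may range over any bounded interval, including the values $1/2$ and $1$. Only the spread within the system is restricted.

**Corollary.** *Let $q=1$ and $f=\lambda^{-2d}g$, where $-M\le d\le\frac12-\frac1M$, $\ M^{-1}\le g\le M$, and $g$ lies in a Hölder ball of order $\alpha\in(1/2,1]$ on $[0,\pi]$. Then $\mathcal E_n$ is asymptotically equivalent to the white noise model*
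$$dZ(\lambda)=\log f(\lambda)\,d\lambda+(2\pi/n)^{1/2}\,dB(\lambda),\qquad 0\le\lambda\le\pi .$$

Both thresholds in Theorem 1 are sharp.

**Theorem 2.** *Let $M$ be large.*

*(a) If $q=2$ and $\nu>1/2$, then $\liminf\Delta(\mathcal E_n,\mathcal W_n)>0$. This remains true if $\mathcal W_n$ is replaced by any experiment of centred nondegenerate circular complex Gaussian vectors, whatever their covariances.*

*(b) If $q=1$, $p=2$ and $\alpha\le1/2$, then $\liminf\Delta(\mathcal E_n,\mathcal W_n)>0$.*

The single value $\nu=1/2$ is not decided here.

### Exact efficiency in Robinson's model

Let $\theta=(\beta,d_1,d_2,\Gamma)$, with $\Gamma$ Hermitian positive definite, and set
$$f_\theta(\lambda)=A_\beta\lambda^{-\Lambda}\Gamma\lambda^{-\Lambda}A_\beta^\top,\qquad A_\beta=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad \Lambda=\operatorname{diag}(d_1,d_2).$$
The phase is $\gamma=-\arg\Gamma_{12}$. Let $\Theta$ be a compact set on which $0<d_2-d_1<1/2$, $\ d_2<1/2$ and $\Gamma_{12}\notin(-\infty,0]$. For given $L,b>0$, the model $\mathcal M$ consists of the pairs $(\theta,f)\in\Theta\times\mathcal F$ with
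$$\|f_\theta^{-1/2}ff_\theta^{-1/2}(\lambda)-I\|_2\le L\lambda^b,\qquad 0<\lambda\le\pi. \tag{1}$$
Here $\mathcal F$ has $\max_\Theta(d_2-d_1)\le\nu<1/2$, $\ p<2$, $\ \alpha\le b$ and $M$ large.

Put $m=(n/2\pi)^{2b/(2b+1)}$ and $\omega=2\pi m/n$, so that $\omega^b=m^{-1/2}$. The target $\chi(\theta)$ is one of $\beta,d_1,d_2,\gamma$. Its rate is $r_n(\theta)=m^{1/2}\omega^{d_1-d_2}$ for $\beta$, and $r_n=m^{1/2}$ otherwise.

For $u=(u_\beta,u_1,u_2,U)$ with $U$ Hermitian, let $\ell(u)$ be respectively $u_\beta,\ u_1,\ u_2$ or $-\operatorname{Im}(U_{12}/\Gamma_{12})$. Define
$$s_u(x)=\Gamma^{-1/2}(U+Z\Gamma+\Gamma Z^\top)\Gamma^{-1/2},\qquad Z=\begin{pmatrix}-u_1\log x&u_\beta x^{d_1-d_2}\\0&-u_2\log x\end{pmatrix},$$
$$\mathcal D_\theta(a)^2=\min_{\ell(u)=a}\int_0^\infty\big(\|s_u(x)\|_2-Lx^b\big)_+^2\,dx. \tag{2}$$
We measure risk by Huber's (1968) criterion, the larger of the two tail probabilities:
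$$\mathcal R_a(\hat\chi;\theta,f)=\max_{\pm}P_f\{\pm r_n(\theta)(\hat\chi-\chi(\theta))>a\}.$$

**Theorem 3.** *Fix $a>0$ and let $\Phi$ be the standard normal distribution function. In the time series experiment:*

*(a) For every interior point $\theta_0$ of $\Theta$ and every neighbourhood $\mathcal N$ of it,*
$$\liminf_n\ \inf_{\hat\chi}\ \sup_{(\theta,f)\in\mathcal M,\ \theta\in\mathcal N}\mathcal R_a\ \ge\ \Phi(-\mathcal D_{\theta_0}(a)).$$

*(b) There is a randomised estimator with $\mathcal R_a\le\Phi(-\mathcal D_\theta(a))+o(1)$, uniformly over $\mathcal M$.*

The quantity $\mathcal D_\theta(a)$ is positive and continuous. It tends to $0$ as $a\to0$ and to $\infty$ as $a\to\infty$. So the rates that Robinson's estimator approaches (his Remark 10) are exactly the optimal ones. Deleting one series gives the scalar version, with $s_u=U/\Gamma-2u_1\log x$.

## 2. Preliminaries

In Sections 2–5 we assume $\nu<1/2$ and $p<2$, and $n$ is large. Constants $C,c>0$ are uniform over the class.

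For positive definite matrices we use Thompson's metric
$$\varrho(A,B)=\inf\{t\ge0:e^{-t}A\le B\le e^tA\}.$$
It is invariant under congruence. Bounds on it are preserved by averaging and by forming Toeplitz matrices. When it is bounded, it is comparable to $\|A^{-1/2}BA^{-1/2}-I\|$.

The Schur decomposition gives
$$\|x^D\|\le C(1+|\log x|)^{q-1}\max(x^{d_-},x^{d_+}). \tag{3}$$
For $f\in\mathcal F$ let $f^\circ(\lambda)=\lambda^{-D}G(0)\lambda^{-D^\top}$. The definition of $\mathcal F$ gives, for $|\log(\lambda/\mu)|\le2$,
$$\begin{gathered}\varrho(f(\lambda),f(\mu))\le C\big(|\log(\lambda/\mu)|+\|G(\lambda)-G(\mu)\|\big),\\ \varrho(f(\lambda),f^\circ(\lambda))\le C\lambda^\alpha,\qquad\varrho(f(\lambda),\overline{f(\lambda)})\le C.\end{gathered} \tag{4}$$
Pinsker's inequality gives
$$\mathrm{TV}(N(0,\Sigma),N(0,\Sigma'))\le C\|\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}\|_2. \tag{5}$$

**Lemma 1.** *Let $Y\sim N(0,\Sigma_f)$, where $\varrho(\Sigma_f,\Sigma_0)\le\eta\le1$ for a known $\Sigma_0$. Let $\Pi$ be a linear surjection with $r$-dimensional kernel. The experiments of observing $Y$ and observing $\Pi Y$ are within distance $C\eta\sqrt r$.*

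*Proof.* Change coordinates so that $\Sigma_0=I$ and $\Pi$ deletes the last $r$ coordinates. Replace these by independent standard normals. The covariance changes by a matrix of rank at most $2r$ and norm at most $C\eta$. Apply (5). ∎

## 3. Local equivalence

Let $\mathsf T(f)$ be the block Toeplitz covariance matrix of $(X_1,\dots,X_n)$. Let $\mathsf C(f)$ be the block circulant matrix that the unitary Fourier transform turns into $\operatorname{diag}(f(\lambda_k))$, where $\lambda_k$ runs over all $n$ Fourier frequencies in $(-\pi,\pi]$. It is real if $f(-\lambda)=\overline{f(\lambda)}$ holds at every point of the circle.

Put $e_k(\lambda)=n^{-1/2}\sum_{t=1}^ne^{-it(\lambda-\lambda_k)}$. Then $|e_k(\lambda_k+t)|^2\le Cn(1+n|t|)^{-2}$ for $|t|\le\pi$. Define
$$R_g(h)^2=\sum_k\int_{\mathbb T}|e_k(\lambda)|^2\,\big\|g(\lambda)^{-1/2}\big(h(\lambda)-h(\lambda_k)\big)g(\lambda_k)^{-1/2}\big\|_2^2 .$$
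The next inequality is the basis of the proof. Its constant does not depend on the condition number of $g$.

**Lemma 2.** *Let $f,g$ be bounded, uniformly positive definite and conjugate symmetric, with $\varrho(f,g)\le\eta\le1$ everywhere. There is a real invertible matrix $K$, depending only on $g$, such that*
$$\mathrm{TV}\big(N(0,K\mathsf T(f)K^\top),N(0,\mathsf C(f))\big)\le C(1+R_g(g))^4\big(\eta+R_g(f-g)\big).$$

*Proof.* Write $\mathsf C=\mathsf C(g)$, $\ A=\mathsf C^{-1/2}\mathsf T(g)\mathsf C^{-1/2}$ and $R=R_g(g)$. Work in the Fourier basis. The map $Vv=\sum_ke_kv_k$ is an isometry into $L^2(\mathbb T;\mathbb C^q)$, and $\mathsf T(h)=V^*hV$. Hence
$$E(h):=\mathsf C^{-1/2}\big(\mathsf T(h)-\mathsf C(h)\big)\mathsf C^{-1/2}=\big[\mathsf C^{-1/2}V^*g^{1/2}\big]\big[g^{-1/2}(hV-V\mathsf C(h))\mathsf C^{-1/2}\big].$$
The first bracket has operator norm $\|A\|^{1/2}$. The second has Hilbert–Schmidt norm $R_g(h)$. Thus
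$$\|E(h)\|_2\le\|A\|^{1/2}R_g(h).$$
Since $E(g)=A-I$, we get $\|A\|\le1+\|A\|^{1/2}R$, and so $\|A\|^{1/2}\le1+R$.

The same argument applies to $g^{-1}$, and direct substitution shows $R_{g^{-1}}(g^{-1})=R$. Compressing the nonnegative symbol $\left(\begin{smallmatrix}g&I\\I&g^{-1}\end{smallmatrix}\right)$ and taking a Schur complement gives $\mathsf T(g)^{-1}\le\mathsf T(g^{-1})$. Therefore $\|A^{-1/2}\|\le1+R$, and
$$\|A^{-1/2}-I\|_2\le\|A^{-1/2}\|\,\|A-I\|_2\le(1+R)^3 .$$

Take $K=\mathsf C^{1/2}A^{-1/2}\mathsf C^{-1/2}$. Put $H=\mathsf C^{-1/2}\mathsf C(f-g)\mathsf C^{-1/2}$, so that $\|H\|\le2\eta$. Then
$$\mathsf C^{-1/2}\big(K\mathsf T(f)K^*-\mathsf C(f)\big)\mathsf C^{-1/2}=A^{-1/2}E(f-g)A^{-1/2}+\big(A^{-1/2}HA^{-1/2}-H\big).$$
The two terms have Frobenius norms at most $(1+R)^3R_g(f-g)$ and $C\eta(1+R)^4$. Since $\varrho(\mathsf C(f),\mathsf C)\le1$, (5) completes the proof. ∎

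Fix $\kappa\in(0,1)$, to be chosen in Section 5. Put
$$\lambda_*=n^{-1-\kappa},\qquad\langle\lambda\rangle=|\lambda|\vee\lambda_*,\qquad\varrho_n(f,g)=\sup_{\lambda_*\le\lambda\le\pi}\varrho(f(\lambda),g(\lambda)).$$

**Proposition 3.** *Let $g\in\mathcal F$ and $\eta\le1$. Over $\{f\in\mathcal F:\varrho_n(f,g)\le\eta\}$,*
$$\Delta(\mathcal E_n,\mathcal W_n)\le C\big(n^{-\kappa/M}+\eta^{1-p/2}n^{3\kappa}\big).$$

*Proof.* **Step 1: freezing the spectrum below $\lambda_*$.** Put $f^\flat(\lambda)=f(\lambda\vee\lambda_*)$ on $(0,\pi)$ and extend by conjugation. At $0$ and $\pi$, use the real parts of the one-sided limits. This does not change $\mathcal W_n$. We show that it changes $\mathcal E_n$ little.

For $P(\lambda)=\sum_{t=1}^nv_te^{-it\lambda}$ we have $v^*\mathsf T(f)v=\int_{\mathbb T}P^*fP$. Let $w(\lambda)=(|\lambda|\vee n^{-1})^{-D^\top}$, so that $\|w(0)w(\lambda)^{-1}\|\le(1+n|\lambda|)^M$.

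Choose $\xi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. Convolution with $\sum_t\xi(t/n)e^{-it\lambda}$ reproduces $P$, and this kernel is $O(n(1+n|\lambda|)^{-N})$ for every $N$. By Cauchy–Schwarz,
$$|w(0)P(\mu)|^2\le Cn\int_{\mathbb T}|wP|^2\qquad(|\mu|\le1/n).$$
So for a small constant $c$, the set $|\lambda|<c/n$ carries at most half of $\int_{\mathbb T}|wP|^2$. Off that set, $|wP|^2\le CP^*fP$. It follows that
$$|w(0)P(\mu)|^2\le Cn\,v^*\mathsf T(f)v\qquad(|\mu|\le1/n).$$
By (3), $\|w(0)^{-\top}(f-f^\flat)(\mu)w(0)^{-1}\|_2\le C(n|\mu|)^{-1+1/M}$ for $|\mu|\le\lambda_*$. The last two bounds give
$$\|\mathsf T(f)^{-1/2}\mathsf T(f-f^\flat)\mathsf T(f)^{-1/2}\|_2\le Cn\int_0^{\lambda_*}(n\mu)^{-1+1/M}d\mu\le Cn^{-\kappa/M}.$$
By (5), we may replace $f$ by $f^\flat$ at this cost.

**Step 2: prewhitening by a filter of order $\log n$.** Let $s$ be the value of $d_+$ for $g$, and let $J=\lceil\log_2(1/\lambda_*)\rceil$. Put $a_j=\lfloor s\min(j,J)\rfloor$ and $k_l=2a_l-a_{l-1}-a_{l+1}$. The integers $k_l$ are bounded. Define
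$$\psi(\lambda)=\prod_{l=1}^J\big(|1-e^{i\lambda}|^2+4^{-l}\big)^{k_l}.$$
Such geometrically spaced poles and zeros are a classical way to imitate fractional filters.

If $|1-e^{i\lambda}|=2^{-x}$, the base-4 logarithm of the $l$th bracket is $-\min(l,x)+O(4^{-|l-x|})$. By telescoping, $\sum_lk_l\min(l,x)$ is the piecewise linear interpolant of $(a_j)$, so it equals $s\min(x,J)+O(1)$. Hence $\psi(\lambda)\asymp\langle\lambda\rangle^{2s}$. Also, $\log\psi$ has total variation $O(J^2)$.

Each bracket is a positive multiple of $|1-\rho e^{i\lambda}|^2$ for some $\rho\in(0,1)$. So $\psi=|\phi_1/\phi_2|^2$ for real polynomials of degree at most $r=O(\log n)$ with no zeros on the circle.

Take $n+r$ consecutive values of a process with spectrum $f^\flat/|\phi_2|^2$. Filtering by $\phi_2$ gives $n$ values with spectrum $f^\flat$. Filtering by $\phi_1$ gives $n$ values with spectrum $\tilde f=\psi f^\flat$. Both maps are surjective. By Lemma 1, applied twice, we may replace $f^\flat$ by $\tilde f$ at cost $C\eta\sqrt{\log n}$.

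With $\tilde g=\psi g^\flat$, we have $\varrho(\tilde f,\tilde g)\le\eta$ everywhere. By (4) and condition 3, both functions have $p$-variation $O(\log^2n)$ around the circle, in the metric $\varrho$. Since $\nu<1/2$, (3) gives
$$e^{\varrho(\tilde g(\lambda),\tilde g(\mu))}\le C\max\big(\langle\lambda\rangle/\langle\mu\rangle,\ \langle\mu\rangle/\langle\lambda\rangle\big). \tag{6}$$

**Step 3: bounding $R$.** Let $h=\tilde f-\tilde g$ and
$$S(\lambda,\mu)=\|\tilde g(\lambda)^{-1/2}(h(\lambda)-h(\mu))\tilde g(\mu)^{-1/2}\|_2 .$$
Bounding the two terms separately gives $S^2\le C\eta^2e^{\varrho(\tilde g(\lambda),\tilde g(\mu))}$.

First consider pairs with $\langle\lambda\rangle/\langle\mu\rangle\in[1/4,4]$. Then $S\le C\eta$, and also $S\le C\varrho(\tilde f(\lambda),\tilde f(\mu))+C\varrho(\tilde g(\lambda),\tilde g(\mu))$. Hence
$$S^2\le C\eta^{2-p}\big\{\varrho(\tilde f(\lambda),\tilde f(\mu))^p+\varrho(\tilde g(\lambda),\tilde g(\mu))^p\big\}.$$
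For fixed $t$, the arcs from $\lambda_k$ to $\lambda_k+t$ split into $O(1+n|t|)$ nonoverlapping families. These pairs therefore contribute to $R_{\tilde g}(h)^2$ at most
$$C\eta^{2-p}\log^{2p}n\int_{-\pi}^{\pi}\frac{n\,dt}{1+n|t|}\le C\eta^{2-p}\log^5n .$$

For the remaining pairs $(\lambda,\lambda_k)$, put $x=n|\lambda|$ and $y=n|\lambda_k|$. Their distance on the circle is at least $\frac34(x\vee y)/n$. By (6),
$$|e_k|^2S^2\le\frac{Cn}{(1+x\vee y)^2}\,\eta^2n^\kappa\,\frac{1+x\vee y}{1+x\wedge y}=\frac{C\eta^2n^{1+\kappa}}{(1+x)(1+y)}.$$
These pairs contribute at most $C\eta^2n^\kappa\log^2n$.

Thus $R_{\tilde g}(h)^2\le C\eta^{2-p}n^\kappa\log^5n$. The same argument with $h=\tilde g$ and $\eta=1$ gives $R_{\tilde g}(\tilde g)^2\le Cn^\kappa\log^5n$. Since $K$ in Lemma 2 is invertible, the Toeplitz and circulant experiments for $\tilde f$ are within $C\eta^{1-p/2}n^{3\kappa}$.

**Step 4.** The Fourier transform turns the circulant experiment into $(\psi(\lambda_j)^{1/2}W_j)_j$, together with at most two real vectors at frequencies $0$ and $\pi$. Delete those by Lemma 1 and divide by the known factors. ∎

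## 4. A pilot estimator

To use Proposition 3 we must estimate $f$ with small *relative* error down to frequency $\lambda_*$. This requires extrapolation. A direct bound amplifies errors by $(\omega/\lambda)^{2\nu}$ between frequencies $\omega$ and $\lambda$, which would reach only $\nu<1/4$. The next lemma halves that exponent. Fix $\nu'\in(\nu,1/2)$.

**Lemma 4.** *There are $\delta_0,\tau_0>0$ with the following property. Let $f,g\in\mathcal F$ both have constant $G$. Divide $[\omega/e,\omega]\subset(0,\pi]$ into cells $I$ of logarithmic length $\delta\le\delta_0$, each carrying a probability measure $\pi_I$. If*
$$\varrho\Big(\int f\,d\pi_I,\int g\,d\pi_I\Big)\le\tau\le\tau_0\quad\text{for all }I,$$
*then $\varrho(f(\lambda),g(\lambda))\le C\tau(\omega/\lambda)^{\nu'}$ for all $0<\lambda\le\omega$.*

*Proof.* Suppose $y$ solves a monic linear differential equation with constant coefficients, of bounded order $N$. Suppose its characteristic roots are bounded and have real parts at most $\sigma$. By compactness, the initial data of $y$ are bounded by $C\sup_{[0,1]}|y|$. Applying (3) to the companion matrix gives
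$$\sup_{[0,1]}|y'|\le C\sup_{[0,1]}|y|,\qquad |y(t)|\le C(1+t)^Ne^{\sigma t}\sup_{[0,1]}|y|\quad(t\ge0). \tag{7}$$

Let $f$ and $g$ have parameters $(D,\Gamma)$ and $(D_g,\Gamma_g)$. Put $\lambda=\omega e^{-t}$ and apply the congruence by $\omega^D$. The two spectra become
$$\varphi(t)=e^{tD}\Gamma e^{tD^\top},\qquad\tilde\varphi(t)=e^{t\tilde D}\tilde\Gamma e^{t\tilde D^\top},$$
where $B=\omega^D\omega^{-D_g}$, $\ \tilde\Gamma=B\Gamma_gB^\top$ and $\tilde D=BD_gB^{-1}$. The hypothesis and (4) give $\varrho(\Gamma,\tilde\Gamma)\le C$. So $B$ and $B^{-1}$ are bounded, and $(\tilde D,\tilde\Gamma)$ lies in a fixed compact set.

The entries of $\varphi-\tilde\varphi$ satisfy (7). Hence $Y=\sup_{[0,1]}\|\varphi-\tilde\varphi\|$ satisfies $Y\le C\tau+C\delta Y$. For small $\delta_0$ this gives $Y\le C\tau$.

For small $\tau_0$ we also have $|d_\pm(\tilde D)-d_\pm(D)|\le(\nu'-\nu)/2$. Otherwise compactness yields a pair with $\varphi=\tilde\varphi$ on $[0,1]$ but with different $d_+$ or $d_-$. By analyticity the two functions agree on $\mathbb R$. This contradicts $2d_\pm=\lim_{t\to\pm\infty}t^{-1}\log\|\varphi(t)\|$.

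Now let $e^{z_i}$ be the eigenvalues of $\varphi^{-1}\tilde\varphi$, and put
$$y(t)=\operatorname{tr}(\varphi^{-1}\tilde\varphi+\tilde\varphi^{-1}\varphi)-2q=\sum_i4\sinh^2(z_i/2).$$
Then $y\ge\varrho(\varphi,\tilde\varphi)^2$ everywhere, and $y\le C\tau^2$ on $[0,1]$.

The function $y$ solves an equation of order at most $2q^4+1$. Its roots are $0$ and $\pm(\tilde\zeta_1+\tilde\zeta_2-\zeta_1-\zeta_2)$, where the $\zeta_i$ and $\tilde\zeta_i$ are eigenvalues of $D$ and $\tilde D$. Their real parts are at most $\nu+\nu'<2\nu'$. By (7), $y(t)\le C\tau^2e^{2\nu't}$. Take square roots. ∎

For $n^{-1}\le r\le1$, the space $(\mathcal F,\varrho_n)$ has an $r$-net of size $N(r)$ with
$$\log N(r)\le Cr^{-1/\alpha}\log^2n. \tag{8}$$
To see this, round $D$ to precision $n^{-C}$. Round $G$ to precision $cr$ on a grid of spacing $cr^{1/\alpha}$ in $\log\lambda$. Two members of $\mathcal F$ with the same rounded values are within distance $r$.

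Choose $\omega_0=\pi e^{-i}$, with $i$ an integer, so that $m_0:=n\omega_0\asymp n^{\alpha/2}$. Choose $\delta\asymp m_0^{-(1/2-\nu')/4}$ with $1/\delta$ an integer.

**Proposition 5.** *Suppose $n^\kappa\le1/\delta$. Each of $\mathcal E_n$ and $\mathcal W_n$ admits an estimator $\hat f\in\mathcal F$ with*
$$\sup_{f\in\mathcal F}P_f\{\varrho_n(\hat f,f)>C\delta^\alpha\}\le C\delta .$$

*Proof.* Divide $[\omega_0/e,\pi]$ into $O(\delta^{-1}\log n)$ cells $I$ of logarithmic length $\delta$. Let $S_I$ be the average of $Y_jY_j^*$ over the $\lambda_j$ in the middle third of $I$. There are at least $c\delta m_0$ such frequencies.

In $\mathcal W_n$ take $Y_j=W_j$. In $\mathcal E_n$ fix a nonzero real $\xi\in C_c^\infty(0,1)$ and take
$$Y_j=\Big(\sum_t\xi(t/n)^2\Big)^{-1/2}\sum_t\xi(t/n)X_te^{-it\lambda_j}.$$
We claim that there are probability measures $\pi_I$ on $I$, not depending on $f$, such that with $u=\max I$,
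$$E\Big\|u^D\Big(S_I-\int f\,d\pi_I\Big)u^{D^\top}\Big\|_2^2\le\frac C{\delta m_0}. \tag{9}$$
In $\mathcal W_n$ this follows from independence, with $\pi_I$ uniform on the frequencies used.

In $\mathcal E_n$ we have $EY_jY_k^*=\int_{\mathbb T}\overline{e(\lambda-\lambda_j)}\,e(\lambda-\lambda_k)f(\lambda)$. Here the transform $e$ of the normalised taper satisfies $\int_{\mathbb T}|e|^2=1$ and $|e(\lambda)|\le C_N\sqrt n(1+n|\lambda|)^{-N}$ for every $N$. Since $\delta m_0$ is a positive power of $n$, the function $e(\lambda-\lambda_j)$ is smaller than every power of $n$ outside $I$. Also $\|u^D\|\le Cn^M$, $\ \int_{\mathbb T}\|f\|\le C$, and $u^Dfu^{D^\top}$ is bounded on $I$.

It follows that the vectors $u^DY_j$ have covariances $O((1+|j-k|)^{-2})$ and pseudo-covariances $O(n^{-10})$. Let $\pi_I$ have density on $I$ proportional to $\sum_j|e(\lambda-\lambda_j)|^2$. The bias in (9) is then $O(n^{-10})$, and the Gaussian fourth-moment formula bounds the variance. This proves (9).

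Put $\tau=\delta^{-2}m_0^{-1/2}\asymp\delta^2m_0^{-\nu'}$. By Chebyshev's inequality, $\varrho(S_I,\int f\,d\pi_I)\le\tau$ for all $I$, except with probability $C\delta^2\log n\le C\delta$.

Let $\hat f$ be the first element of a fixed finite $\tau$-net with $\varrho(S_I,\int\hat f\,d\pi_I)\le2\tau$ for all $I$. If none qualifies, take any fixed element. On the good event one qualifies, and the cell averages of $f$ and $\hat f$ are within $3\tau$. By (4), $\varrho(f,\hat f)\le C\delta^\alpha$ on $[\omega_0/e,\pi]$.

On $(0,\omega_0]$, the spectra $f$ and $\hat f$ are within $C\omega_0^\alpha\le C\tau$ of $f^\circ$ and $\hat f^\circ$. Lemma 4 therefore gives, on $[\lambda_*,\omega_0]$,
$$\varrho(f,\hat f)\le C\tau(m_0n^\kappa)^{\nu'}\le C\delta^2n^\kappa\le C\delta.\qquad∎$$

## 5. Proofs of Theorem 1 and the Corollary

Long memory obstructs the usual sample splitting, so we make the pilot nearly independent of the data by randomising it. This idea is due to Butucea, Meister and Rohde (2024). We implement it with the exponential mechanism of McSherry and Talwar (2007).

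**Proof of Theorem 1.** Let $\varepsilon=C\delta^\alpha$ be the error bound in Proposition 5, and put $r=\varepsilon^{\alpha/8}$. Both are of the order of fixed negative powers of $n$. Choose $\kappa$ so small that $n^\kappa\le1/\delta$ and $r^{1-p/2}n^{3\kappa}\le n^{-\kappa}$.

Let $g_1,\dots,g_N$ be an $r$-net satisfying (8). In either experiment, draw an index $\hat\imath$ with
$$P(\hat\imath=i\mid\text{data})\propto\exp\{-\varrho_n(\hat f,g_i)/\sqrt\varepsilon\}.$$
Then apply to the data the kernel of Proposition 3 for the ball of radius $2r$ about $g_{\hat\imath}$. This procedure does not depend on $f$.

For the analysis, define $i^\circ$ in the same way with $f$ in place of $\hat f$. It is independent of the data. When $\varrho_n(\hat f,f)\le\varepsilon$, the two sets of probabilities agree within a factor $e^{2\sqrt\varepsilon}$. So the laws of $(\text{data},\hat\imath)$ and $(\text{data},i^\circ)$ are within $C\delta+2\sqrt\varepsilon$ in total variation.

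Some $g_i$ is within $r$ of $f$. Hence
$$P\{\varrho_n(f,g_{i^\circ})>2r\}\le Ne^{-r/\sqrt\varepsilon}\le\exp\big(C\varepsilon^{-1/8}\log^2n-\varepsilon^{-3/8}\big)\le n^{-1}.$$
Conditionally on any other value of $i^\circ$, the data keep their law and Proposition 3 applies. The total error in each direction is at most
$$C\big(\delta+\sqrt\varepsilon+n^{-1}+n^{-\kappa/M}\big).\qquad∎$$

**Proof of the Corollary.** Theorem 1 applies with $p=1/\alpha$ and a larger $M$. By sufficiency, $\mathcal W_n$ reduces to the independent exponential variables $|W_j|^2$, with means $f(\lambda_j)$.

Regress $\log|W_j|^2$, or $dZ$ in the white noise model, on $1$ and $-2\log\lambda$ over $\lambda\le n^{-1/(2\alpha+1)}$. This estimates $d$ with bias and standard deviation $O(n^{-\alpha/(2\alpha+1)})$. Choose $\zeta$ with $1/4<\zeta<\alpha/(2\alpha+1)$, and add noise uniform on $[-n^{-\zeta},n^{-\zeta}]$. Up to total variation $o(1)$, the result $d_0$ is independent of the data and satisfies $|d-d_0|\le n^{-\zeta}$.

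Given $d_0$, a known rescaling or shift replaces $f$ by $g\lambda^{-2(d-d_0)}$. Replace this in turn by
$$\tilde g=g\cdot(\lambda\vee n^{-1/2})^{-2(d-d_0)}.$$
In both models this costs Kullback–Leibler divergence $O(n^{1/2-2\zeta}\log^2n)=o(1)$. The function $\tilde g$ is bounded away from zero and lies in a fixed Hölder ball of order $2\zeta>1/2$.

Over such a ball on $[0,1]$, Grama and Nussbaum (1998) prove that $N$ independent exponential variables with means $\tilde g(i/N)$ are asymptotically equivalent to $dY=\log\tilde g\,dt+N^{-1/2}dB$. Apply this with $N=\lceil n/2\rceil-1$, after rescaling $[0,\pi]$. The $O(1/n)$ discrepancies in the grid and the relative noise level cost $o(1)$. Finally undo the known shift or rescaling. ∎

## 6. Proof of Theorem 2

**(a)** Fix $h\in(1/2,\min(\nu,1))$. Let $x_t$ be standard white noise, and let $u_t$ be independent of it with spectrum $|1-e^{i\lambda}|^{2h}$. We observe $(\beta x_t+u_t,\ x_t)$. Compare $\beta=0$ with $\beta=n^{-h}$. Both spectra lie in $\mathcal F$.

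*Eigenvalues.* Let $t_1\le\dots\le t_n$ be the eigenvalues of the covariance matrix of $(u_1,\dots,u_n)$. This matrix is a compression of $\mathcal L^h$, where $\mathcal L$ is the nonnegative discrete Laplacian on $\mathbb Z$. The operator $\mathcal L$ dominates the Neumann Laplacian of $\{1,\dots,n\}$, extended by zero. Since $z\mapsto z^h$ is operator monotone,
$$t_{k+1}\ge\big(2\sin(\pi k/2n)\big)^{2h}.$$
Also $t_1\ge cn^{-2h}$, because a unit vector has spectral mass at most $1/\pi$ on $|\lambda|\le1/n$.

For an upper bound use the test vector $\sin(\pi t/(n+1))$. Its rescaled spectral distributions have bounded second moments. They converge weakly to the spectral distribution $\sigma$ of $\sqrt2\sin(\pi t)1_{[0,1]}(t)$, which has a density and second moment $\pi^2$. By the strict Jensen inequality,
$$\limsup n^{2h}t_1\le\int|x|^{2h}d\sigma<\pi^{2h}\le\liminf n^{2h}t_2. \tag{10}$$
Since $2h>1$, the lower bounds also give $\sum_k(n^{2h}t_k)^{-1}\le C$.

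*Hellinger transforms.* Let $H_n(s)=\int p_0^{1-s}p_1^s$ for the two hypotheses in $\mathcal E_n$. Diagonalising the covariance of $u$ gives
$$H_n(s)^{-2}=F_n(s):=\prod_k\Big(1+\frac{s(1-s)}{n^{2h}t_k}\Big).$$
The polynomials $F_n$ are locally uniformly bounded on $\mathbb C$, and $F_n(0)=1$. By (10) and Hurwitz's theorem, every subsequential limit $F$ has a **simple** zero, coming from the factor $k=1$.

For two centred circular complex Gaussian laws with relative covariance eigenvalues $e^{z_i}$, the Hellinger transform $\tilde H_n$ satisfies
$$\tilde H_n(s)^{-1}=\tilde F_n(s):=\prod_i\big((1-s)e^{sz_i}+se^{-(1-s)z_i}\big).$$

Suppose the Le Cam distance tends to zero along a subsequence. Hellinger transforms do not decrease under Markov kernels, and they are uniformly continuous in total variation. Hence $H_n(s)-\tilde H_n(s)\to0$ for $0<s<1$.

In particular $\tilde F_n(1/2)=\prod_i\cosh(z_i/2)$ is bounded, so $\sum_iz_i^2$ is bounded. Each factor of $\tilde F_n$ is then $1+O(z_i^2)$, locally uniformly in $s$. Along a further subsequence $F_n\to F$ and $\tilde F_n\to\tilde F$, with both limits entire. They satisfy $F=\tilde F^2$ on $(0,1)$, and hence on $\mathbb C$. This contradicts the simple zero.

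**(b)** The spectra $1$ and $1+n^{-1/2}(1-\cos n\lambda)$ have bounded Hölder-$\frac12$ norms and bounded 2-variation, so both lie in $\mathcal F$. They agree at every Fourier frequency, so they have the same law in $\mathcal W_n$. In $\mathcal E_n$ their laws are $N(0,I_n)$ and $N(0,(1+n^{-1/2})I_n)$. The statistic $\sum X_t^2$ keeps these a positive distance apart in total variation. ∎

## 7. Proof of Theorem 3

By Theorem 1 it suffices to work in $\mathcal W_n$, where the sample can be split freely. The passage from (2) to an estimator follows the optimal recovery method of Sacks and Ylvisaker (1978) and Donoho (1994).

### The variational problem

The function $s_u$ is a matrix combination of $1$, $\log x$ and $x^{d_1-d_2}$, and its coefficients all vanish only if $u=0$. For $u\ne0$, therefore, $\|s_u(x)\|_2$ stays away from zero as $x\to0$.

The integral in (2) is finite because $d_2-d_1<1/2$. It is positive for $u\ne0$, convex, differentiable and coercive in $u$, and continuous in $(\theta,u)$. This gives the stated properties of $\mathcal D_\theta(a)$. It also gives minimisers $u^*$ that are bounded uniformly over $\Theta$.

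Put
$$\Psi(x)=\big(1-Lx^b/\|s_{u^*}(x)\|_2\big)_+\,s_{u^*}(x).$$
Then $\int\|\Psi\|_2^2=\mathcal D^2$, where $\mathcal D=\mathcal D_\theta(a)$. The Lagrange condition, and its value at $u=u^*$, give
$$\int\operatorname{tr}(\Psi s_u)\,dx=c_\theta\,\ell(u)\ \text{ for all }u,\qquad c_\theta a=\mathcal D^2+L\int\|\Psi\|_2\,x^b\,dx. \tag{11}$$
In particular $c_\theta$ is bounded away from zero. Uniformly in $\theta$, the function $\Psi$ vanishes beyond some $x_0$. It is locally Lipschitz, with $\|\Psi\|+x\|\Psi'\|\le Cx^{-\nu}$ almost everywhere.

### Local coordinates

With $V=m^{-1/2}\operatorname{diag}(u_1,u_2)$, define
$$\theta[u]=\big(\beta+m^{-1/2}\omega^{d_2-d_1}u_\beta,\ \ d_1+m^{-1/2}u_1,\ \ d_2+m^{-1/2}u_2,\ \ \omega^V(\Gamma+m^{-1/2}U)\omega^V\big).$$
Every parameter value can be written in this form. Let $Q(\lambda)=A_\beta\lambda^{-\Lambda}\Gamma^{1/2}$ and $x=\lambda/\omega$. Direct multiplication gives
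$$Q^{-1}f_{\theta[u]}Q^{-*}=\Gamma^{-1/2}P(x)\Gamma^{-1/2},\qquad P=N(\Gamma+m^{-1/2}U)N^\top, \tag{12}$$
where $N=A_{m^{-1/2}u_\beta x^{d_1-d_2}}\,x^{-V}$.

If $|u|=o(m^{1/2-\nu})$ and $1/m\le x\le C$, then (12) equals
$$I+m^{-1/2}s_u(x)+O(|u|^2m^{-1}x^{-2\nu}). \tag{13}$$
If also $|u|=o(m^{1/4})$, then
$$r_n(\theta)\{\chi(\theta[u])-\chi(\theta)\}=\ell(u)+o(1),\qquad r_n(\theta[u])/r_n(\theta)\to1. \tag{14}$$

### Lower bound

Work at $\theta_0$. Fix $\epsilon>0$ and $0<L'<L$, and let $u=(1+\epsilon)u^*$. Choose a Lipschitz function $t:(0,\infty)\to[0,1]$ that equals $1$ on some interval $(0,x_1]$, vanishes for large $x$, and satisfies $(1-t)\|s_u\|_2\le L'x^b$. Set
$$\theta_\pm=\theta_0[\pm u],\qquad f_\pm=f_{\theta_0}+t(\lambda/\omega)\,(f_{\theta_\pm}-f_{\theta_0}).$$

We check that $(\theta_\pm,f_\pm)\in\mathcal M$ for large $n$. For $x\le x_1$ we have $f_\pm=f_{\theta_\pm}$. For $x_1\le x\le\pi/\omega$, (12) equals $I\pm m^{-1/2}s_u+O(m^{-1}\log^2n)$. There the left side of (1) is at most
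$$m^{-1/2}L'x^b+O(m^{-1}\log^2n)\le L\lambda^b .$$
Represent $f_\pm$ with $D=A_{\beta_\pm}\Lambda_\pm A_{\beta_\pm}^{-1}$. By (12), both $G-G(0)$ and its derivative in $\log\lambda$ are uniformly $o(1)$. Together with (1), this gives $f_\pm\in\mathcal F$.

At $x_j=j/m$, the covariance of $Q^{-1}W_j$ under $f_\pm$ is
$$I\pm m^{-1/2}t(x_j)s_u(x_j)+O\big(m^{-1}t(x_j)x_j^{-2\nu}\big).$$
The perturbations are uniformly $o(1)$. By Lyapunov's theorem, the log-likelihood ratio of $f_+$ to $f_-$ is asymptotically $N(\pm2v^2,4v^2)$ under $f_\pm$, where $v^2=\int t^2\|s_u\|_2^2\,dx$. So every test has an error probability of at least $\Phi(-v)-o(1)$ under one of the two hypotheses.

Apply this to the test $\{\hat\chi>\chi(\theta_0)\}$. By (14), each of its errors implies a normalised estimation error exceeding $a$ in the corresponding direction. Finally, the infimum of $v$ over $t$ tends to $\mathcal D_{\theta_0}(a)$ as $L'\uparrow L$ and $\epsilon\downarrow0$. This proves (a).

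### Upper bound

Let $k=\lceil m^{(1/2-\nu)/4}\rceil$. Reserve the ordinates with $k\mid j$ for a pilot.

Divide $[\omega/e,\omega]$ into a fixed number of cells as in Lemma 4. Each contains of order $m/k$ reserved ordinates. On this band $\varrho(f,f_\theta)\le Cm^{-1/2}$. Put $\tau=k^{2/3}m^{-1/2}$, and match cell averages over a sufficiently fine finite subset of $\Theta$, as in Proposition 5. By Chebyshev's inequality and Lemma 4, with probability $1-O(k^{-1/3})$ we obtain $\tilde\theta$ with $\varrho(f_\theta,f_{\tilde\theta})\le C\tau$ on the band.

Condition on such a pilot and write $\theta=\tilde\theta[u]$. From now on $Q,\Gamma,s_u,\Psi,\ell$ and $\mathcal D$ are evaluated at $\tilde\theta$. We claim that $|u|\le Ck^{2/3}$.

To see this, put $v=m^{-1/2}u$ and $\Gamma'=\Gamma+m^{-1/2}U$. In (12) we have $P(x)=\Gamma+O(\tau)$ at $x=1$ and $x=1/e$, while
$$P_{22}=x^{-2v_2}\Gamma'_{22},\qquad\det P=x^{-2(v_1+v_2)}\det\Gamma',\qquad\frac{P_{12}}{P_{22}}=v_\beta x^{\tilde d_1-\tilde d_2}+x^{v_2-v_1}\frac{\Gamma'_{12}}{\Gamma'_{22}}.$$
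The first two identities give $v_1,v_2=O(\tau)$. The third, at the two values of $x$, is a uniformly nonsingular linear system, and gives $v_\beta=O(\tau)$. Then $P(1)=\Gamma+O(\tau)$ gives $\Gamma'-\Gamma=O(\tau)$. This proves the claim.

Define the weighted one-step estimator
$$\hat\chi=\chi(\tilde\theta)+\frac{S}{r_n(\tilde\theta)\,c_{\tilde\theta}},\qquad S=m^{-1/2}\sum_{k\nmid j}\operatorname{tr}\Big[\Psi(x_j)\big(Q(\lambda_j)^{-1}W_jW_j^*Q(\lambda_j)^{-*}-I\big)\Big].$$
Its summands are independent given the pilot. By (1) and (13), for $x_j\le x_0$ the covariance of $Q^{-1}W_j$ is
$$I+m^{-1/2}\big(s_u(x_j)+E_j\big)+O(|u|^2m^{-1}x_j^{-2\nu}),\qquad\|E_j\|_2\le(1+o(1))Lx_j^b .$$

Three errors arise in computing $ES$, and each is $o(1)$:

* the quadratic remainder contributes $O(|u|^2m^{\nu-1/2})$;
* the omitted indices contribute $O((1+|u|)/k)$;
* replacing sums by integrals costs $O((1+|u|)m^{2\nu-1})$.

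Hence, by (11),
$$|ES-c_{\tilde\theta}\,\ell(u)|\le L\int\|\Psi\|_2\,x^b\,dx+o(1)=c_{\tilde\theta}\,a-\mathcal D^2+o(1).$$
Also $\operatorname{Var}S=\mathcal D^2+o(1)$. The largest weight is $O(m^{\nu-1/2})$, so $S-ES$ is asymptotically normal, uniformly, by Lyapunov's theorem.

By (14), $r_n(\tilde\theta)(\hat\chi-\chi(\theta))=S/c_{\tilde\theta}-\ell(u)+o(1)$. Each tail probability is therefore at most $\Phi(-\mathcal D_{\tilde\theta}(a))+o(1)$. Since $\tilde\theta-\theta\to0$ and $r_n(\theta)/r_n(\tilde\theta)\to1$ uniformly, (b) follows. ∎
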